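\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sign}{\operatorname{Sign}}

\begin{document}

\title[Capping off and the Giroux correspondence]{Capping off and the Giroux correspondence:\\ quasipositive fiber surfaces\\ of arbitrary stabilization height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two destabilizations of an open book by capping off a boundary component on which both stabilizing arcs end. This yields a move that preserves the supported contact structure and trades a separating Dehn twist for a non-separating one. We use it to show that, for any $g\geq 2$ and $n\geq 1$, every non-negative integer is the stabilization height of a quasipositive fiber surface of genus $g$ with $n$ boundary components. This answers a question of Baader and Misev. We also show that on every closed contact 3--manifold the number of stabilizations needed in the Giroux correspondence has no bound in terms of the pages.
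\end{abstract}

\maketitle

\section{Introduction}

By the Giroux correspondence, two open books that support the same contact structure have a common positive stabilization \cite{Giroux}. The theorem does not say how many stabilizations are needed. For Heegaard splittings of non-Haken manifolds the analogous number is bounded linearly in the two genera \cite{RS}. Here we show that there is no bound of this kind for open books, even in the tight 3--sphere.

In $S^3$ the pages of open books are the fiber surfaces, and stabilization is the plumbing of a Hopf band. Giroux and Goodman \cite{GG} proved that after enough plumbings, of either sign, every fiber surface $\Sigma$ becomes an iterated Hopf plumbing on the disk. Baader and Misev \cite{BM} called the least number of plumbings that suffices the \emph{stabilization height} $h(\Sigma)$. They proved that it tends to infinity along families obtained by iterating a Stallings twist. Quasipositive fiber surfaces, which are the pages of the open books supporting the tight contact structure \cite{BI,Hedden}, admit no Stallings twists. So Baader and Misev asked whether there is a family of \emph{quasipositive} fiber surfaces of a fixed topological type whose heights tend to infinity.

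Quasipositive fiber surfaces with $h\geq 1$ were found by Baker, Etnyre and Van Horn-Morris \cite{BEV}, by Wand \cite{Wand}, and in genus zero by Etnyre and Li \cite{EL}. To our knowledge no example with $h\geq 2$ was known. Tagami \cite{Tagami} gave a second proof that the height of general fiber surfaces is unbounded. It uses the Hopf invariant, which takes a single value on quasipositive surfaces.

We answer the question affirmatively, and show that every height occurs.

\begin{theorem}\label{thm:height}
For all integers $g\geq 2$, $n\geq 1$ and $k\geq 0$ there is a quasipositive fiber surface in $S^3$ that has genus $g$, has $n$ boundary components, and has stabilization height exactly $k$.
\end{theorem}

The examples are explicit. For $g=2$ and $n=1$ they come from a sequence of fiber surfaces $F_N$, $N\in\Z$, with
\[
\tfrac14\sqrt{|N|}-5\leq h(F_N)\leq |N|.
\]
For knots the restriction on $g$ is necessary, since the fibers of the trefoils and the figure-eight knot are Hopf plumbings.

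Call a monodromy \emph{positive} if it is a product of right-handed Dehn twists. It was shown in \cite{BEV,Wand} that an open book for a Stein fillable contact structure need not have positive monodromy. In our examples positivity is postponed for arbitrarily many stabilizations.

\begin{theorem}\label{thm:positive}
For all $g\geq 2$, $n\geq 1$ and $k\geq 0$, the tight contact structure on $S^3$ is supported by an open book of genus $g$ with $n$ binding components whose monodromy can be made positive by $k$ positive stabilizations, but not by fewer.
\end{theorem}

The construction takes place near a one-holed torus in a page, so it applies in any manifold. For open books with diffeomorphic pages, let the \emph{stabilization distance} $d$ be the least $j$ such that some open book is obtained from each of them by $j$ stabilizations of either sign.

\begin{theorem}\label{thm:distance}
Let $(M,\xi)$ be supported by an open book of genus $g-1\geq 1$ with $n$ binding components. Then $(M,\xi)$ is supported by open books $(F,\phi_N)$, $N\in\Z$, of genus $g$ with $n$ binding components, such that
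\[
\tfrac14\sqrt{|N-N'|}-C\leq d\big((F,\phi_N),(F,\phi_{N'})\big)\leq |N-N'|
\]
for some constant $C$ and all $N,N'$. The upper bound is achieved with positive stabilizations.
\end{theorem}

Every closed connected contact 3--manifold satisfies the hypothesis for some $g$ and $n$ \cite{Giroux}. We do not know what happens for links of smaller genus.

\begin{question}
Is the stabilization height bounded on quasipositive fiber surfaces of genus $0$, or of genus $1$, with a fixed number of boundary components?
\end{question}

Our construction shares two ingredients with the method of Etnyre and Li \cite{EL}. They recognize a destabilization from an arc that the monodromy moves distance one in the arc complex, and they test such arcs by capping off boundary components that the arcs miss. We instead take two such arcs and cap off a boundary component on which both end. This puts the two destabilizations on the same page, where their monodromies differ by two Dehn twists of opposite signs (Theorem~\ref{thm:exchange}). Capping off can make one of the two twisting curves null-homologous. In Section~\ref{sec:examples} we give an example in which this happens and in which the move can be repeated indefinitely. The following inequality shows that the effect accumulates.

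\begin{theorem}\label{thm:count}
Let $S$ be a surface of genus $g$ with non-empty boundary. Suppose that $k\geq 2$ and that powers of Dehn twists satisfy
\[
\tau_{\gamma_1}^{m_1}\cdots\tau_{\gamma_k}^{m_k}=1
\]
in the mapping class group of $S$. Then the sum of those $m_i$ for which $\gamma_i$ is non-separating has absolute value at most $16g(k-2)+8k$.
\end{theorem}

The plan of bounding the height by the number of Dehn twists in the monodromy is due to Baader and Misev \cite{BM}. That quasimorphisms distinguish twists about curves of different topological types is a theorem of Bestvina, Bromberg and Fujiwara \cite{BBF}. We give a direct proof of Theorem~\ref{thm:count} in order to obtain explicit constants. It uses signatures of covers, in the manner of \cite{Meyer,CHH,CMS}. Our estimates leave a gap.

\begin{question}
What is the growth rate of $h(F_N)$?
\end{question}

\section{Background and conventions}

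We first fix our conventions for open books and stabilizations. We then describe a way to compute with Dehn twists that needs no pictures, and recall the facts about involutions of 4--manifolds used in Section~\ref{sec:count}.

\subsection{Open books and stabilizations}
Surfaces are compact and oriented, and pages are connected. We write $\Mod(\Sigma)$ for the mapping class group relative to the boundary and $\tau_\alpha$ for the right-handed twist about $\alpha$. Maps are composed from right to left, and maps of subsurfaces are extended by the identity. We use freely that homotopic essential simple closed curves are isotopic, and likewise for embedded arcs relative to their endpoints \cite{Epstein}.

An \emph{open book} is a pair $(\Sigma,\phi)$ with $\partial\Sigma\neq\emptyset$ and $\phi\in\Mod(\Sigma)$. We identify two open books if an orientation-preserving diffeomorphism of the pages conjugates the monodromies. For open books of $S^3$ this is the same as isotopy of the fiber surfaces.

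To \emph{stabilize} $(\Sigma,\phi)$, attach a 1--handle to $\Sigma$, choose a simple closed curve $\alpha$ crossing its co-core once, and replace $\phi$ by $\tau_\alpha^{\pm1}\phi$, or by its conjugate $\phi\tau_\alpha^{\pm1}$. The stabilization is positive or negative according to the exponent. Positive stabilization preserves the supported contact manifold \cite{Giroux}. A \emph{$j$--fold stabilization} is the result of $j$ stabilizations. Its page contains $\Sigma$ and has first Betti number $b_1(\Sigma)+j$. A \emph{Hopf plumbing} is an iterated stabilization of the disk. If its page is $S$, its monodromy is a product of $b_1(S)$ factors $\tau_\alpha^{\pm1}$.

We need the standard fact that stabilizations commute.

\begin{lemma}\label{lem:diamond}
Let $\mathcal B_1$ be a $j$--fold and $\mathcal B_2$ a $k$--fold stabilization of one open book. Then some open book is both a $k$--fold stabilization of $\mathcal B_1$, with the signs used to obtain $\mathcal B_2$, and a $j$--fold stabilization of $\mathcal B_2$, with the signs used to obtain $\mathcal B_1$.
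\end{lemma}

\begin{proof}
By induction it suffices to treat $j=k=1$. Write $\mathcal B_1=(\Sigma\cup H_1,\tau_{\alpha_1}^{\epsilon_1}\phi)$ and $\mathcal B_2=(\Sigma\cup H_2,\phi\tau_{\alpha_2}^{\epsilon_2})$. After an isotopy in a collar of $\partial\Sigma$ the handles have disjoint feet. Then $(\Sigma\cup H_1\cup H_2,\tau_{\alpha_1}^{\epsilon_1}\phi\tau_{\alpha_2}^{\epsilon_2})$ is a stabilization of both.
\end{proof}

\subsection{Surfaces built from two disks}\label{ssec:bands}
Let $L$ and $R$ be oriented disks, each with a marked point on its boundary. Join $L$ to $R$ by bands, compatibly with the orientations and away from the marked points. Starting at the marked point and following the boundary orientation, we obtain an ordering of the bands at $L$, and another at $R$. These two orderings determine the surface. A boundary component that arrives at a disk along one band leaves it along the cyclically next band.

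We use the name of a band also for the arc that runs through it from the marked point of $L$ to that of $R$. A bar reverses an arc, and paths are read from left to right. Two bands $a,b$ determine a simple closed curve $a\cup b$, made of their cores and a chord in each disk.

Suppose $a$ precedes $b$ at both disks, and let $y$ be a third band. Put $i=1$ if $y$ lies between $a$ and $b$ at $L$, and $i=0$ otherwise. Define $j$ in the same way at $R$. The arc $y$ crosses $a\cup b$ exactly $i$ times in $L$ and $j$ times in $R$. Turning right at each crossing gives, up to homotopy relative to endpoints,
\begin{equation}\label{eq:twist}
\tau_{a\cup b}(y)=(a\bar b)^i\,y\,(\bar b a)^j.
\end{equation}

\subsection{The signature of an involution}
Let $\iota$ be a smooth orientation-preserving involution of a compact oriented 4--manifold $X$, possibly disconnected. The two eigenspaces of $\iota$ in $H_2(X;\R)$ are orthogonal for the intersection form. Let $\Sign(\iota,X)$ be the signature of the form on the $(+1)$--eigenspace minus its signature on the $(-1)$--eigenspace. Clearly $|\Sign(\iota,X)|$ is at most the rank of the form. We use two results from \cite[\S\S6--7]{AS}.
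\begin{enumerate}
\item[(S1)] \emph{Novikov additivity.} The number $\Sign(\iota,X)$ is additive when manifolds are glued equivariantly along whole boundary components.
\item[(S2)] \emph{The $G$--signature theorem.} If $X$ is closed, then $\Sign(\iota,X)$ is the self-intersection number of the 2--dimensional part of the fixed set. In particular it vanishes if $\iota$ has only finitely many fixed points.
\end{enumerate}

\section{Capping off and destabilization}

In this section we describe a destabilization in terms of capping off, and then compare two destabilizations of one open book.

Let $G$ be a surface with at least two boundary components, one of which is called $\partial_0$. Let $F$ be obtained by capping off $\partial_0$ with a disk, and let
\[
\kappa\colon\Mod(G)\to\Mod(F)
\]
be extension by the identity. We say that a mapping class \emph{fixes} an arc if it does so up to isotopy relative to the endpoints.

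\begin{lemma}\label{lem:cap}
Let $\gamma$ be a properly embedded arc in $G$ with exactly one endpoint on $\partial_0$, and let $\alpha$ be a simple closed curve crossing $\gamma$ once. If $\Psi\in\Mod(G)$ fixes $\gamma$, then $(G,\tau_\alpha\Psi)$ is a positive stabilization of $(F,\kappa(\Psi))$.
\end{lemma}

\begin{proof}
Represent $\Psi$ by a map that is the identity near $\gamma\cup\partial G$. Regard a thin neighborhood $H$ of $\gamma$ as a 1--handle with co-core $\gamma$, and let $G_\gamma$ be the closure of $G\setminus H$. By definition $(G,\tau_\alpha\Psi)$ is a positive stabilization of $(G_\gamma,\Psi)$. The union of $H$ and the capping disk is a disk that meets $G_\gamma$ in a single boundary arc, and $\kappa(\Psi)$ is the identity near this disk. Collapsing the disk identifies $(F,\kappa(\Psi))$ with $(G_\gamma,\Psi)$.
\end{proof}

In this lemma the monodromy sends $\gamma$ to $\tau_\alpha(\gamma)$, whose interior can be isotoped off $\gamma$. So $\gamma$ is a stabilizing arc in the sense of \cite{EL}. Now suppose that there are two such arcs.

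\begin{theorem}\label{thm:exchange}
Let $\gamma$ and $\delta$ be properly embedded arcs in $G$, each with exactly one endpoint on $\partial_0$. Let $\alpha$ and $\beta$ be simple closed curves such that $\alpha$ crosses $\gamma$ once and $\beta$ crosses $\delta$ once. Suppose that $\rho\in\Mod(G)$ fixes $\delta$ and satisfies
\[
\rho\tau_\beta(\gamma)=\tau_\alpha(\gamma).
\]
Then, for every $\omega\in\Mod(G)$ that fixes both $\gamma$ and $\delta$, the open book $(G,\rho\tau_\beta\omega)$ is a positive stabilization of each of
\[
\big(F,\kappa(\rho\omega)\big)\qquad\text{and}\qquad\big(F,\kappa(\rho\tau_\beta\omega\tau_\alpha^{-1})\big).
\]
\end{theorem}

\begin{proof}
The monodromy is conjugate to $\tau_\beta(\omega\rho)$, and $\omega\rho$ fixes $\delta$. By Lemma~\ref{lem:cap} the open book is a positive stabilization of $(F,\kappa(\omega\rho))$. The monodromy also equals $\tau_\alpha\Psi$, where $\Psi=\tau_\alpha^{-1}\rho\tau_\beta\omega$ fixes $\gamma$. So the open book is a positive stabilization of $(F,\kappa(\Psi))$ as well. Cyclically permuting the factors of $\omega\rho$ and of $\Psi$ gives the statement.
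\end{proof}

\begin{remark}
This move is a relative of the exchange move for closed braids \cite{BirmanMenasco}, and of the realization of certain Stallings twists by one plumbing and one deplumbing \cite{MM,Yamamoto}. The feature we exploit is that $\alpha$, although homologically essential in $G$, may bound a subsurface of $F$. Some such difference between $\alpha$ and $\beta$ is needed for our lower bound. If both were non-separating, then $\tau_\beta^N\tau_\alpha^{-N}$ would be a single commutator, as noted in \cite{Tagami}.
\end{remark}

\section{Open book decompositions of large stabilization height}\label{sec:examples}

We now construct the examples and deduce Theorems~\ref{thm:height}, \ref{thm:positive} and~\ref{thm:distance} from Theorem~\ref{thm:count}. Fix an open book $(\Sigma,\psi)$ of genus $g-1\geq1$ with $n$ binding components. Write $\Sigma$ as a boundary sum $T\natural\Sigma'$, where $T$ is a one-holed torus.

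As in Subsection~\ref{ssec:bands}, join two disks by nine bands, ordered as follows:
\begin{equation}\label{eq:orders}
\begin{array}{cccccccccc}
L:& p&e_1&e_2&e_3&q&f_1&f_2&f_3&r,\\
R:& q&e_1&e_2&e_3&p&r&f_1&f_2&f_3.
\end{array}
\end{equation}
This surface has Euler characteristic $-7$ and five boundary components,
\[
p\bar r,\qquad f_1\bar f_2f_3\bar q,\qquad e_1\bar e_2e_3\bar p,\qquad e_2\bar e_3q\bar e_1,\qquad f_2\bar f_3r\bar f_1,
\]
so it has genus two. Call the first two components $\partial_0$ and $\partial_1$. They contain the marked points of $L$ and $R$ respectively. Cap off the last three by disks $D_p$, $D_q$ and $D_r$. Then, up to homotopy,
\begin{equation}\label{eq:pqr}
p=e_1\bar e_2e_3,\qquad q=e_3\bar e_2e_1,\qquad r=f_3\bar f_2f_1.
\end{equation}
Consider the curves
\[
c=p\cup q,\qquad s=q\cup r,\qquad d_i=e_i\cup f_i\quad(i=1,2,3),
\]
and write $\tau_i$ for the twist about $d_i$. The curve $c$ bounds a one-holed torus, which contains the bands $e_1,e_2,e_3$ and the disks $D_p,D_q$. We identify this torus with $T$.

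Let $G$ be the boundary sum of our surface with $\Sigma'$, formed along the side of the band $q$ that lies on $\partial_1$. Then $T$, the band $q$ and $\Sigma'$ form a copy of $\Sigma$ in $G$. Let $F$ be $G$ with $\partial_0$ capped off. It has genus $g$ and $n$ boundary components. For $N\in\Z$ define
\[
\phi_N=\tau_3\,\tau_2\,\tau_1^N\,\psi\,\tau_c^{-N}\in\Mod(F).
\]
The curves $d_i$ were suggested by the monodromies of cables in \cite{BEV} and by Matsumoto's genus two Lefschetz fibration \cite{Matsumoto}. We will not need results from either paper.

\begin{lemma}\label{lem:base}
The open book $(F,\phi_0)$ is a $2$--fold positive stabilization of $(\Sigma,\psi)$. In every surface containing $F$, the curve $c$ is separating and the curve $d_1$ is non-separating.
\end{lemma}

\begin{proof}
The cap on $\partial_0$, the band $r$, the disk $D_r$ and the band $f_1$ together form a disk that meets the rest of $F$ in an arc. Removing this disk does not change the open book $(F,\tau_3\tau_2\psi)$. What remains is a regular neighborhood of $\Sigma$ with the 1--handles $f_2$ and $f_3$ attached. The curve $d_2$ runs once over $f_2$ and misses $f_3$, and $d_3$ runs once over $f_3$. This proves the first claim.

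The curve $c$ bounds $T$. By \eqref{eq:orders}, the closed curve $p\cup f_2$ crosses $d_1$ exactly once, in $R$. This proves the second claim.
\end{proof}

The main step is to connect consecutive members of the family.

\begin{theorem}\label{thm:ladder}
For every $N\in\Z$, the open books $(F,\phi_N)$ and $(F,\phi_{N+1})$ have a common $1$--fold positive stabilization.
\end{theorem}

In particular every $(F,\phi_N)$ supports the same contact manifold as $(\Sigma,\psi)$. We postpone the proof and first derive the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $(\Sigma,\psi)$ be the positive Hopf plumbing bounded by a connected sum of $g-1$ right-handed trefoils and $n-1$ positive Hopf links. Each $(F,\phi_N)$ supports the tight contact structure on $S^3$, so its page is a quasipositive fiber surface $F_N$ \cite{BI,Hedden}. Put $b=b_1(F)=2g+n-1$. Since $\psi$ is a product of $b-2$ twists, $\phi_N$ is a product of $b$ twists and the two powers $\tau_1^N$ and $\tau_c^{-N}$.

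Suppose that $(S,\phi)$ is a $j$--fold stabilization of $(F,\phi_N)$ and that $\phi$ is a product of $b_1(S)$ twists of either sign. We claim that
\begin{equation}\label{eq:lower}
j\geq\tfrac14\sqrt{|N|}-b-1.
\end{equation}
Put $B=b_1(S)=b+j$. Equating the two expressions for $\phi$ gives a relation in $\Mod(S)$ with $2B+2$ factors. Two of them are $\tau_1^N$ and $\tau_c^{-N}$, and the others have exponent $\pm1$. By Lemma~\ref{lem:base}, the sum of the exponents on non-separating curves is within $2B$ of $N$. The genus of $S$ is at most $B/2$, so Theorem~\ref{thm:count} gives
\[
|N|\leq 8B\cdot 2B+8(2B+2)+2B\leq 16(B+1)^2.
\]
This proves \eqref{eq:lower}. It applies whenever $(S,\phi)$ is a Hopf plumbing, so $h(F_N)\geq\frac14\sqrt{|N|}-b-1$.

Next suppose that a $j$--fold stabilization of $F_N$ is a Hopf plumbing. Apply Lemma~\ref{lem:diamond} to it and to the common stabilization of $F_N$ and $F_{N\pm1}$. The result is a Hopf plumbing that is a $(j+1)$--fold stabilization of $F_{N\pm1}$. Hence
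\[
|h(F_{N+1})-h(F_N)|\leq1.
\]
Lemma~\ref{lem:base} gives $h(F_0)=0$, so $h(F_N)\leq|N|$. Since $h(F_N)$ starts at $0$, moves in steps of size at most one, and is unbounded, it takes every non-negative integer value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We use the same open books. Let $P(N)$ be the least number of positive stabilizations that makes $\phi_N$ positive. Then $P(0)=0$. A positive stabilization of a positive monodromy is positive, so Lemma~\ref{lem:diamond} gives $|P(N+1)-P(N)|\leq1$ as above. It remains to show that $P$ is unbounded.

Let $(S,\phi)$ be an open book of $S^3$ with positive monodromy. We count its twists as in \cite[Section~5]{EL}. Discard the twists about curves that bound disks. By the chain relation, the twist about any other null-homologous curve is a product of right-handed twists about non-separating curves. So $\phi$ is a product of some number $m$ of right-handed twists about homologically essential curves. The corresponding Lefschetz fibration over the disk is a Stein domain \cite{AO,LP}, with boundary $S^3$ and Euler characteristic $1-b_1(S)+m$. Every Stein domain with boundary $S^3$ is diffeomorphic to the 4--ball \cite{Eliashberg}. Therefore $m=b_1(S)$, and \eqref{eq:lower} gives $P(N)\geq\frac14\sqrt{|N|}-b-1$.
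\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Let $(\Sigma,\psi)$ be the given open book. The upper bound follows from Theorem~\ref{thm:ladder} and Lemma~\ref{lem:diamond} by induction on $|N-N'|$.

For the lower bound, choose $C_0\geq b_1(F)$ so that $\psi$ is a product of at most $C_0-2$ twists of either sign. Let $(S,\phi)$ be a $j$--fold stabilization of both $(F,\phi_N)$ and $(F,\phi_{N'})$, and put $B=C_0+j$. We obtain two embeddings of $F$ in $S$ and two expressions for $\phi$. Equating them gives a relation with at most $2B$ factors of exponent $\pm1$ and four other factors. Lemma~\ref{lem:base} applies to both embeddings, so the sum of the exponents on non-separating curves is within $2B$ of $N-N'$. Theorem~\ref{thm:count} gives
\[
|N-N'|\leq 8B(2B+2)+8(2B+4)+2B\leq16(B+2)^2.
\]
So we may take $C=C_0+2$.
\end{proof}

We return to Theorem~\ref{thm:ladder}, for which we need two arcs in $G$. Let $\gamma$ be the arc $p$, drawn close to the side of its band that lies on $\partial_0$. Let $\delta$ be the arc that starts on $\partial_0$, crosses the band $r$, then the disk $D_r$, then the band $f_1$, and ends on $\partial_1$. Both arcs join $\partial_0$ to $\partial_1$.

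\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
The arc $\delta$ crosses $d_1$ once and misses $d_2$ and $d_3$. Together with Lemma~\ref{lem:arc} below, this shows that Theorem~\ref{thm:exchange} applies with
\[
\alpha=s,\qquad \beta=d_1,\qquad \rho=\tau_3\tau_2.
\]
Let $x$ be the curve of Lemma~\ref{lem:curves} below and put $\omega=\tau_x^N\psi\tau_c^{-N}\in\Mod(G)$. By that lemma $\omega$ fixes $\gamma$ and $\delta$, while $\kappa(\tau_x)=\tau_1$ and $\kappa(\tau_s)=\tau_c$. Hence
\[
\kappa(\rho\omega)=\phi_N\qquad\text{and}\qquad
\kappa(\rho\tau_\beta\omega\tau_\alpha^{-1})=\tau_3\tau_2\tau_1^{N+1}\psi\tau_c^{-N-1}=\phi_{N+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:arc}
The curve $s$ crosses $\gamma$ once, and $\tau_3\tau_2\tau_1(\gamma)=\tau_s(\gamma)$ in $G$.
\end{lemma}

\begin{proof}
The band $p$ comes first at $L$. At $R$ it lies between $q$ and $r$, and between $e_i$ and $f_i$ for each $i$. So $s$ crosses $\gamma$ once, and \eqref{eq:twist} gives
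\[
\tau_s(p)=p\,\bar rq,\qquad \tau_i(p)=p\,\bar f_ie_i.
\]
For $j<i$ the same formula gives $\tau_i(e_j)=e_j$ and $\tau_i(f_j)=e_i\bar f_i\,f_j\,\bar f_ie_i$. Therefore
\begin{align*}
\tau_2\tau_1(p)&=(p\bar f_2e_2)(\bar e_2f_2\bar f_1f_2\bar e_2)\,e_1=p\,\bar f_1f_2\,\bar e_2e_1,\\
\tau_3\tau_2\tau_1(p)&=(p\bar f_3e_3)(\bar e_3f_3\,\bar f_1f_2\,\bar f_3e_3)\,\bar e_2e_1=p\,(\bar f_1f_2\bar f_3)(e_3\bar e_2e_1).
\end{align*}
By \eqref{eq:pqr} the last path is $p\,\bar rq$.
\end{proof}

\begin{lemma}\label{lem:curves}
The arcs $\gamma$ and $\delta$ are disjoint from $\Sigma$. There is a simple closed curve $x$ in $G$, disjoint from both arcs, that is isotopic to $d_1$ in $F$. The curves $s$ and $c$ are isotopic in $F$.
\end{lemma}

\begin{proof}
Let $x$ be the closed curve $e_1\bar pf_3\bar f_2$, made of the cores of these four bands and two chords in each disk. At $L$ the bands occur in the order $p,e_1,f_2,f_3$, and the chords join $p$ to $f_3$ and $e_1$ to $f_2$. At $R$ the order is $e_1,p,f_2,f_3$, and the chords join $e_1$ to $p$ and $f_2$ to $f_3$. In each disk the chords are disjoint, so $x$ is simple.

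The arc $\delta$ lies in the union of $r$, $D_r$ and $f_1$, so it misses $\Sigma$ and $x$. The arc $\gamma$ leaves $L$ just before the core of $p$, hence before the endpoints of all chords of $c$ and $x$. It enters $R$ just after the core of $p$, and each chord of $c$ or $x$ in $R$ has both endpoints before this point or both after it. So $\gamma$ misses $c$ and $x$. It starts outside $T$ and misses the band $q$ and $\Sigma'$, so it misses $\Sigma$.

In $F$ the loop $p\bar r$ bounds a disk, so $p$ is homotopic to $r$. Thus $s=q\cup r$ is isotopic to $c=p\cup q$. Also, by \eqref{eq:pqr},
\[
e_1\bar pf_3\bar f_2=e_1(\bar f_1f_2\bar f_3)f_3\bar f_2=e_1\bar f_1
\]
in $F$, so $x$ is isotopic to $d_1$.
\end{proof}

\section{Non-separating twists in a relation}\label{sec:count}

It remains to prove Theorem~\ref{thm:count}. From the relation we build a closed 4--manifold with an involution, and compute its equivariant signature in two ways.

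Cap off all boundary components of $S$ to obtain a closed surface $\widehat S$, and choose a point $z$ in one of the caps. A simple closed curve in $S$ is non-separating exactly when it is non-zero in $H_1(\widehat S;\Z/2)$. For each of the $4^g$ classes $\chi\in H^1(\widehat S;\Z/2)$, let $S_\chi$ be the corresponding double cover, with a chosen point above $z$. For $\chi=0$ this is two copies of $\widehat S$. Let $Z$ be the disjoint union of the $S_\chi$ and let $\iota$ be its deck involution. Then
\begin{equation}\label{eq:betti}
b_1(Z)\leq 4g\cdot4^g.
\end{equation}

A diffeomorphism $f$ of $\widehat S$ that fixes $z$ has a unique lift $\tilde f\colon Z\to Z$ that commutes with $\iota$, sends $S_\chi$ to $S_{\chi\circ f_*^{-1}}$, and permutes the chosen points. Lifting respects composition, and isotopies that fix $z$ lift equivariantly. Let $Y_f$ be the mapping torus of $\tilde f$, on which $\iota$ acts freely. We orient mapping tori so that the boundary of a Lefschetz fibration over a disk is the mapping torus of its monodromy.

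\begin{lemma}\label{lem:fill}
Let $\gamma$ be a simple closed curve in $S$ and let $f=\tau_\gamma^m$. Put $\epsilon=1$ if $\gamma$ is non-separating, and $\epsilon=0$ otherwise. Then $Y_f$ bounds a compact oriented 4--manifold $W$, over which $\iota$ extends as an involution with finitely many fixed points, such that
\[
\left|\,4^{-g}\Sign(\iota,W)+\frac{\epsilon m}{4}\,\right|\leq2.
\]
\end{lemma}

\begin{proof}
If $m=0$ take $W=Z\times D^2$. Changing the sign of $m$ reverses the orientation of $Y_f$, so we may assume $m>0$.

We first recall the Lefschetz fibration over a disk that has closed fiber and $j\geq1$ vanishing cycles, all equal to one curve. Away from an annular neighborhood of the curve it is a product. On that neighborhood it is modeled on
\begin{equation}\label{eq:model}
\{(z_1,z_2,t):z_1z_2=Q(t)\}\longrightarrow D^2,\qquad (z_1,z_2,t)\mapsto t,
\end{equation}
where $Q$ is a polynomial of degree $j$ with distinct real roots in the interior of $D^2$. The circles $|z_1|=|z_2|$ above the intervals between consecutive roots sweep out a chain of $j-1$ spheres of square $-2$. These span a negative definite subspace of dimension $j-1$. The total space is obtained from a product by attaching $j$ two-handles, and the fiber pairs trivially with every class. So the intersection form has rank at most $j$.

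We now fill $Y_f$ one piece at a time, with one piece for each orbit of $f$ on $H^1(\widehat S;\Z/2)$.

\smallskip
\noindent\textbf{Case 1}: $\chi(\gamma)=0$. Then $f$ fixes $\chi$. The class $\chi$ extends over the Lefschetz fibration with fiber $\widehat S$ and $m$ vanishing cycles $\gamma$. Let $W_\chi$ be the resulting double cover. The cover is trivial over the section $\{z\}\times D^2$, so $\partial W_\chi$ is the mapping torus of $\tilde f$ on $S_\chi$. The manifold $W_\chi$ is obtained from $S_\chi\times D^2$ by attaching $2m$ two-handles, so its form has rank at most $2m$.

The chain of spheres lifts to two disjoint chains exchanged by $\iota$. They span an invariant negative definite subspace in which both eigenspaces have dimension $m-1$. This subspace contributes $0$ to the equivariant signature, and the form has rank at most $2$ on its orthogonal complement. Hence
\[
|\Sign(\iota,W_\chi)|\leq2.
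\]

\smallskip
\noindent\textbf{Case 2}: $\chi(\gamma)=1$. The preimage of $\gamma$ in $S_\chi$ is a single curve $\tilde\gamma$, and $\tau_\gamma^2$ lifts to $\tau_{\tilde\gamma}$. If $m$ is even, then $f$ fixes $\chi$, and we put $j=m/2$. If $m$ is odd, then $f$ exchanges $\chi$ with its sum with the Poincar\'e dual of $\gamma$, and we put $j=m$. In both situations the piece of $Y_f$ belonging to the orbit of $\chi$ is the mapping torus of $\tau_{\tilde\gamma}^j$ on $S_\chi$.

Fill this piece by the Lefschetz fibration $W_\chi$ with $j$ vanishing cycles $\tilde\gamma$. Near $\tilde\gamma$ the deck involution is a half turn of an annulus. It extends over the model \eqref{eq:model} by $(z_1,z_2,t)\mapsto(-z_1,-z_2,t)$, and over the rest of $W_\chi$ as a product. The only fixed points are the $j$ critical points. Each sphere of the chain is rotated, so the chain lies in the $(+1)$--eigenspace and contributes $-(j-1)$. The form has rank at most $1$ on the orthogonal complement. Hence
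\[
|\Sign(\iota,W_\chi)+j|\leq2.
\]

\smallskip
Let $W$ be the union of these fillings, of which there are at most $4^g$. Exactly $\epsilon\,4^g/2$ classes satisfy $\chi(\gamma)=1$. So for either parity of $m$, the numbers $j$ in Case~2 add up to $\epsilon\,4^gm/4$. Summing the estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $f_i=\tau_{\gamma_i}^{m_i}$. The product $f_1\cdots f_k$ is isotopic to the identity of $\widehat S$ relative to $z$, so $\tilde f_1\cdots\tilde f_k$ is equivariantly isotopic to the identity of $Z$. Hence there is a bundle $E$ with fiber $Z$ over the $k$--holed sphere, with a free fiberwise involution, whose oriented boundary is the union of the $-Y_{f_i}$.

The base is obtained by gluing $k-1$ annuli along $k-2$ arcs. So $E$ is obtained by gluing the products $Y_{f_i}\times[0,1]$, $i<k$, along $k-2$ copies of $Z\times[0,1]$. With real coefficients, the Mayer--Vietoris sequence contains
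\[
\bigoplus_{i<k}H_2(Y_{f_i})\longrightarrow H_2(E)\longrightarrow H_1(Z)^{\oplus(k-2)}.
\]
Classes coming from $\partial E$ pair trivially with all classes. So the intersection form of $E$ has rank at most $(k-2)\,b_1(Z)$, and by \eqref{eq:betti}
\[
4^{-g}\,|\Sign(\iota,E)|\leq4g(k-2).
\]

Glue to $E$ the fillings $W_1,\ldots,W_k$ given by Lemma~\ref{lem:fill}. The result is a closed oriented 4--manifold with an orientation-preserving involution that has finitely many fixed points. By (S1) and (S2),
\[
\Sign(\iota,E)+\sum_{i=1}^k\Sign(\iota,W_i)=0.
\]
Let $\epsilon_i$ be $1$ if $\gamma_i$ is non-separating and $0$ otherwise. Dividing by $4^g$ and applying Lemma~\ref{lem:fill}, we find
\[
\frac14\left|\sum_{i=1}^k\epsilon_im_i\right|\leq4g(k-2)+2k,
\]
which is the required inequality.
\end{proof}

\end{document}
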